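\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^1}
\newcommand{\F}{\mathcal F}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Rough averages of triangular Hilbert transforms: a short proof]{A short proof of the bounds for rough averages of triangular Hilbert transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin and Slav\'ikov\'a showed that, for $p<2$, the twisted paraproducts with homogeneous kernels in $L^q$ of the circle map $L^{p_1}\times L^{p_2}$ into $L^p$ exactly when $1/p+1/q<2$. We give a short proof. A dilation in one variable reduces one part of the operator to the smooth twisted paraproduct, and the other part is controlled by interpolating three elementary estimates. The multiplier theorem of Hsu and Lin, the shifted twisted paraproducts and the fiberwise Calder\'on-Zygmund decomposition of the original argument are not needed.
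\end{abstract}

\maketitle

\section{Introduction}

For a direction $\theta\in\Sp$ and Schwartz functions $f$, $g$ on $\R^2$, let
\[
H_\theta(f,g)(x,y)=\operatorname{p.v.}\int_\R f(x+\theta_1t,y)\,g(x,y+\theta_2t)\,\frac{dt}{t}.
\]
If $\theta$ is off the coordinate axes, this is a rescaled \textit{triangular Hilbert transform}. A dyadic model of it was studied by Kova\v c, Thiele and Zorin-Kranich~\cite{KTZ}, and cancellation in its truncations by Zorin-Kranich~\cite{Z} and by Durcik, Kova\v c and Thiele~\cite{DKT}. An $L^3\times L^3\to L^{3/2}$ bound was recently announced in~\cite{OAI}. None of these results is used below. Averages of $H_\theta$ in $\theta$ are more accessible, as Durcik and Roos~\cite{DR} showed for a particular weight of bounded variation.

This note concerns weights with no regularity. Given $\Omega\in L^1(\Sp)$ with mean zero, we put $K(z)=\Omega(z/|z|)|z|^{-2}$ and
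\[
T_\Omega(f,g)(x,y)=\operatorname{p.v.}\int_{\R^2}f(x-s,y)\,g(x,y-t)\,K(s,t)\,ds\,dt.
\]
For odd $\Omega$, this is a constant multiple of $\int_{\Sp}\Omega(\theta)H_\theta(f,g)\,d\sigma(\theta)$. In general, it is a \textit{twisted paraproduct}, that is, an operator of the form
\[
\Pi_m(f,g)(x,y)=\int_{\R^2}\F^{(1)}f(\xi,y)\,\F^{(2)}g(x,\eta)\,m(\xi,\eta)\,e^{2\pi i(x\xi+y\eta)}\,d\xi\,d\eta,
\]
where $\F^{(1)}$ and $\F^{(2)}$ are the Fourier transforms in the first and second variable.

Throughout the paper,
\[
1<p_1,p_2<\infty,\qquad \frac1p=\frac1{p_1}+\frac1{p_2}.
\]
Smooth symbols were treated by Kova\v c~\cite{K}: if $p<2$, then there are $L\geq1$ and $C>0$, depending only on $p_1$ and $p_2$, such that
\begin{equation}\label{E:kovac}
\|\Pi_m\|_{L^{p_1}\times L^{p_2}\to L^p}\leq C\max_{|\gamma|\leq L}\,\sup_{\zeta\neq0}|\zeta|^{|\gamma|}|\partial^\gamma m(\zeta)|.
\end{equation}
This is \cite[Theorem 1]{K} together with the cone decomposition mentioned in the introduction of that paper. Starting from~\eqref{E:kovac}, Lin and Slav\'ikov\'a~\cite{LS} settled the rough case.

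\begin{theorem}[Lin, Slav\'ikov\'a]\label{T:main}
Let $p<2$, $1<q\leq\infty$ and $\frac1p+\frac1q<2$. There is a constant $C$ such that
\begin{equation}\label{E:main}
\|T_\Omega(f,g)\|_{p}\leq C\|\Omega\|_{q}\|f\|_{p_1}\|g\|_{p_2}
\end{equation}
for all $\Omega\in L^q(\Sp)$ with mean zero and all Schwartz functions $f$, $g$.
\end{theorem}

\begin{theorem}[Lin, Slav\'ikov\'a]\label{T:sharp}
Let $q>1$ and $\frac1p+\frac1q\geq2$. Then $T_\Omega$ is unbounded from $L^{p_1}(\R^2)\times L^{p_2}(\R^2)$ into $L^p(\R^2)$ for some odd $\Omega\in L^q(\Sp)$.
\end{theorem}

The condition $1/p+1/q<2$ is automatic for $p\geq1$, so these two statements contain Theorems 1.1 and 1.2 of~\cite{LS} in full. Our purpose is to simplify their proofs. We quote only~\eqref{E:kovac}, the multilinear Riesz-Thorin theorem and the vector-valued Calder\'on-Zygmund theorem. No result of~\cite{LS} is assumed.

We keep the frequency decomposition of~\cite{LS}, which goes back to Duoandikoetxea and Rubio de Francia~\cite{DRF} and, for bilinear operators, to Grafakos, He and Honz\'ik~\cite{GHH}. The argument then changes in three places.

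First, the mid-frequency pieces are estimated in~\cite{LS} through shifted twisted paraproducts and weighted kernel bounds. We observe that, after a dilation in one variable, these pieces already have Calder\'on-Zygmund symbols with exponentially small constants. The dilation invariance itself appears in~\cite{K,LS}. The new point is the symbol estimate, which follows from the homogeneity of $K$ and covers the low frequencies too.

Second, the smoothing inequality for the high-frequency pieces is derived in~\cite{LS} from a multiplier theorem of Hsu and Lin, followed by localization and commutator estimates. We obtain it from the Cauchy-Schwarz inequality and Plancherel's theorem. This computation can be viewed as a physical-space form of the row-by-row estimate in the wavelet method of~\cite{GHH}.

Third, the range $p\leq1$ is reached in~\cite{LS} by a fiberwise Calder\'on-Zygmund decomposition. We instead read off the cases $q=1$ and $q=\infty$ from a single pointwise bound by shifted square functions, and interpolate in $\Omega$. The case $q=1$ is essentially \cite[Lemma 4.1]{LS}, which follows Muscalu~\cite{M}, Durcik and Roos~\cite{DR}, and Dosidis and Slav\'ikov\'a~\cite{DS}. Interpolation in $\Omega$ is familiar for rough operators of Coifman-Meyer type. In particular, Bhojak and Shrivastava~\cite[Section 4]{BS} use the same two values of $q$ at a single scale.

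For Theorem~\ref{T:sharp} we use the kernel and the first, simpler family of test functions from \cite[Section 6]{LS}, which were in turn inspired by examples such as the one in~\cite{KTZ}. We show that this family also detects the limiting case $1/p+1/q=2$, so the second construction in~\cite{LS} can be omitted.

\medskip
Section~\ref{S:overview} reduces Theorem~\ref{T:main} to three propositions, which are proved in Sections~\ref{S:dilation}--\ref{S:shifted}. Section~\ref{S:example} contains the counterexample.

\section{Overview of the proof}\label{S:overview}

Fix a smooth even function $\alpha$ on $\R$ which is nonincreasing on $[0,\infty)$, equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put $\beta=\alpha-\alpha(2\,\cdot)$, $\chi_0=\alpha$ and $\chi_j=\beta(2^{-j}\cdot)$ for $j\geq1$. Then $\beta$ is supported in $\{1/2\leq|u|\leq2\}$, and the functions $\chi_j$, $j\geq 0$, are nonnegative and sum to $1$.

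Let $K^0(z)=\beta(|z|)K(z)$. This kernel is supported in $[-2,2]^2$, and $K=\sum_{\ell\in\Z}2^{-2\ell}K^0(2^{-\ell}\cdot)$. In polar coordinates,
\begin{equation}\label{E:polar}
\wh{K^0}(\zeta)=\int_{\Sp}\Omega(\theta)\,\Phi(\theta\cdot\zeta)\,d\sigma(\theta),
\qquad
\Phi(u)=\int_0^\infty\beta(r)e^{-2\pi iru}\,\frac{dr}{r},
\end{equation}
where $\Phi$ is a Schwartz function. For $1<q\leq\infty$, $\lambda\geq0$ and $\omega\in\Sp$, H\"older's inequality gives
\begin{equation}\label{E:holder}
\int_{\Sp}\frac{|\Omega(\theta)|}{(1+\lambda|\theta\cdot\omega|)^2}\,d\sigma(\theta)\leq C(1+\lambda)^{-1/q'}\|\Omega\|_q,
\end{equation}
where $1/q+1/q'=1$. Hence
\begin{equation}\label{E:decay}
|\wh{K^0}(\zeta)|\leq C(1+|\zeta|)^{-1/q'}\|\Omega\|_q.
\end{equation}

If $\Omega$ has mean zero, then also $|\wh{K^0}(\zeta)|\leq C|\zeta|\|\Omega\|_1$, so $\sum_\ell|\wh{K^0}(2^\ell\zeta)|$ is bounded. By dominated convergence, for Schwartz functions $f$ and $g$ we have pointwise
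\begin{equation}\label{E:decomposition}
T_\Omega(f,g)=\sum_{j,k\geq0}T_{j,k}(f,g),
\end{equation}
where $T_{j,k}$ is the twisted paraproduct with symbol
\[
m_{j,k}(\xi,\eta)=\sum_{\ell\in\Z}\wh{K^0}(2^\ell\xi,2^\ell\eta)\,\chi_j(2^\ell\xi)\,\chi_k(2^\ell\eta).
\]
Interchanging the two coordinates exchanges $(j,f,p_1)$ with $(k,g,p_2)$ and reflects $\Omega$. This is the symmetry referred to below.

We begin with the pieces having $j=0$ or $k=0$. Only here do we need~\eqref{E:kovac} and the restriction $p<2$.

\begin{proposition}\label{P:low}
Let $p<2$ and $1<q\leq\infty$. There is a constant $C$ such that, for all $j\geq0$ and all $\Omega\in L^q(\Sp)$ with mean zero,
\[
\|T_{j,0}\|_{L^{p_1}\times L^{p_2}\to L^p}+\|T_{0,j}\|_{L^{p_1}\times L^{p_2}\to L^p}\leq C2^{-j/q'}\|\Omega\|_q.
\]
\end{proposition}

Now let $j,k\geq1$. Define $f_\ell$ and $g_\ell$ by
\[
\F^{(1)}f_\ell(\xi,y)=\beta(2^{\ell-j}\xi)\F^{(1)}f(\xi,y),\qquad
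\F^{(2)}g_\ell(x,\eta)=\beta(2^{\ell-k}\eta)\F^{(2)}g(x,\eta).
\]
Then
\begin{equation}\label{E:spatial}
T_{j,k}(f,g)(x,y)=\sum_{\ell\in\Z}\int_{\R^2}K^0(s,t)\,f_\ell(x-2^\ell s,y)\,g_\ell(x,y-2^\ell t)\,ds\,dt.
\end{equation}
The $\ell$-th term has $L^1$ norm at most $\|K^0\|_1\|f_\ell\|_2\|g_\ell\|_2$. By the Cauchy-Schwarz inequality and Plancherel's theorem,
\begin{equation}\label{E:orthogonality}
\sum_{\ell\in\Z}\|f_\ell\|_2\|g_\ell\|_2\leq\|f\|_2\|g\|_2.
\end{equation}
Thus~\eqref{E:spatial} defines a bounded trilinear map
\begin{equation}\label{E:trilinear}
L^2(\R^2)\times L^2(\R^2)\times L^1(\Sp)\to L^1(\R^2),\qquad (f,g,\Omega)\mapsto T_{j,k}(f,g).
\end{equation}
In the next three statements, $\Omega$ need not have mean zero, and $C$ depends only on the exponents.

\begin{proposition}\label{P:smoothing}
For $j,k\geq1$ and $f,g\in L^2(\R^2)$,
\[
\|T_{j,k}(f,g)\|_1\leq C2^{-\max\{j,k\}/2}\|\Omega\|_\infty\|f\|_2\|g\|_2.
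\]
\end{proposition}

\begin{proposition}\label{P:shifted}
Assume either that $q=\infty$, or that $q=1$ and $p\geq1$. Then, for $j,k\geq1$ and $f,g\in L^2(\R^2)$,
\[
\|T_{j,k}(f,g)\|_p\leq Cjk\,\|\Omega\|_q\|f\|_{p_1}\|g\|_{p_2}.
\]
\end{proposition}

These estimates combine to give decay in the whole range.

\begin{corollary}\label{C:high}
Let $1<q<\infty$ and $\frac1p+\frac1q<2$. There is $\delta>0$ such that, for $j,k\geq1$ and Schwartz functions $f$, $g$,
\[
\|T_{j,k}(f,g)\|_p\leq Cjk\,2^{-\delta\max\{j,k\}}\|\Omega\|_q\|f\|_{p_1}\|g\|_{p_2}.
\]
\end{corollary}

\begin{proof}
For $P=(a,b,c)\in(0,1)^2\times[0,1]$, let $N_{j,k}(P)$ be the norm of the map~\eqref{E:trilinear} from $L^{1/a}\times L^{1/b}\times L^{1/c}$ into $L^{1/(a+b)}$, computed on continuous, compactly supported functions. The multilinear Riesz-Thorin theorem states that
\begin{equation}\label{E:RT}
N_{j,k}\big((1-\tau)P_0+\tau P_1\big)\leq N_{j,k}(P_0)^{1-\tau}N_{j,k}(P_1)^\tau,\qquad 0<\tau<1,
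\end{equation}
whenever both norms on the right are finite. Target exponents below $1$ are allowed; see~\cite[Theorem 3.2]{GO}, applied to a constant family of operators.

By~\eqref{E:RT}, the set $\mathcal G$ of points $P$ with $\sup_{j,k\geq1}N_{j,k}(P)/(jk)<\infty$ is convex. By Proposition~\ref{P:shifted}, it contains the square $\{c=0,\ 0<a,b<1\}$ and the triangle $\{c=1,\ a,b>0,\ a+b\leq1\}$. Its closure therefore contains all vertices of the unit cube except possibly $(1,1,1)$. The convex hull of these seven vertices has interior
\[
\mathcal P=\{(a,b,c)\in(0,1)^3:\ a+b+c<2\}.
\]
A convex subset of $\R^3$ contains the interior of its closure, so $\mathcal P\subset\mathcal G$.

The point $P=(1/p_1,1/p_2,1/q)$ lies in the open set $\mathcal P$. Hence $P=(1-\tau)P_0+\tau(\frac12,\frac12,0)$ for some $P_0\in\mathcal P$ and some small $\tau>0$. Now~\eqref{E:RT} and Proposition~\ref{P:smoothing} give $N_{j,k}(P)\leq Cjk\,2^{-\tau\max\{j,k\}/2}$. The estimate extends to $\Omega\in L^q(\Sp)$ and Schwartz $f$, $g$ by approximation, using the continuity of~\eqref{E:trilinear} and Fatou's lemma.
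\end{proof}

To prove Theorem~\ref{T:main}, we may assume $q<\infty$, since $1/p<2$ and $L^\infty(\Sp)\subset L^q(\Sp)$. The functional $\|\cdot\|_p^{\min\{p,1\}}$ is countably subadditive. Summing the bounds of Proposition~\ref{P:low} and Corollary~\ref{C:high} in~\eqref{E:decomposition} therefore yields~\eqref{E:main}.

\medskip
\textbf{Notation.} From now on, $A\lesssim B$ means $A\leq CB$ with $C$ depending only on the exponents and on the fixed cutoff functions, and $A\approx B$ means $A\lesssim B\lesssim A$.

\section{Proof of Proposition~\ref{P:low}: a dilation in one variable}\label{S:dilation}

By symmetry, we consider only $T_{j,0}$. If $Df(x,y)=f(2^jx,y)$, then a change of variables gives
\[
\Pi_m(Df,Dg)=D\,\Pi_{m(2^j\cdot,\,\cdot)}(f,g).
\]
Since $1/p=1/p_1+1/p_2$, the symbols $m$ and $m(2^j\cdot,\cdot)$ define operators with the same norm. We may thus replace $m_{j,0}$ by
\[
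m_{j,0}(2^j\xi,\eta)=\sum_{\ell\in\Z}\mu(2^\ell\xi,2^\ell\eta),
\qquad
\mu(\xi,\eta)=\wh{K^0}(2^j\xi,\eta)\,\chi_j(2^j\xi)\,\alpha(\eta).
\]
Here $\chi_j(2^j\cdot)$ is $\alpha$ if $j=0$ and $\beta$ if $j\geq1$. So $\mu$ is smooth and supported in $[-2,2]^2$, and $\mu(0)=0$ because $\Omega$ has mean zero.

Let $(\xi,\eta)$ be in the support of $\mu$, let $\theta\in\Sp$, and put $u=2^j\theta_1\xi+\theta_2\eta$. Then
\[
1+2^j|\theta_1|\leq5(1+|u|).
\]
This is trivial for $j=0$, and for $j\geq1$ it follows from $|\xi|\geq1/2$ and $|\eta|\leq2$. We differentiate~\eqref{E:polar}, and then use the rapid decay of the derivatives of $\Phi$ and~\eqref{E:holder}. For $|\gamma|\leq L$ this gives
\begin{align*}
\big|\partial^\gamma\big[\wh{K^0}(2^j\xi,\eta)\big]\big|
&\leq\int_{\Sp}|\Omega(\theta)|\,(2^j|\theta_1|)^{\gamma_1}\,|\Phi^{(|\gamma|)}(u)|\,d\sigma(\theta)\\
&\lesssim\int_{\Sp}\frac{|\Omega(\theta)|}{(1+2^j|\theta_1|)^2}\,d\sigma(\theta)
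\lesssim B,
\end{align*}
where $B=2^{-j/q'}\|\Omega\|_q$. By the Leibniz rule, $|\partial^\gamma\mu|\lesssim B$ for $|\gamma|\leq L$. Since $\mu(0)=0$, we also have $|\mu(\zeta)|\lesssim B|\zeta|$. Consequently, for $|\gamma|\leq L$ and $\zeta\neq0$,
\[
|\zeta|^{|\gamma|}\Big|\partial^\gamma\sum_{\ell\in\Z}\mu(2^\ell\zeta)\Big|
\lesssim B\sum_{\ell:\,2^\ell|\zeta|\leq3}(2^\ell|\zeta|)^{\max\{|\gamma|,1\}}\lesssim B.
\]
The proposition now follows from~\eqref{E:kovac}. \qed

\section{Proof of Proposition~\ref{P:smoothing}: smoothing by Plancherel's theorem}\label{S:smoothing}

By symmetry, we may assume $j\geq k$. We integrate first in $s$ in~\eqref{E:spatial}, and write
\[
U_{\ell,t}(x,y)=\int_\R K^0(s,t)\,f_\ell(x-2^\ell s,y)\,ds.
\]
The Cauchy-Schwarz inequality in $(x,y)$ and then in $t$ gives
\begin{equation}\label{E:CS}
\|T_{j,k}(f,g)\|_1
\leq\sum_{\ell\in\Z}\|g_\ell\|_2\int_{-2}^2\|U_{\ell,t}\|_2\,dt
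\leq2\sum_{\ell\in\Z}\|g_\ell\|_2\Big(\int_\R\|U_{\ell,t}\|_2^2\,dt\Big)^{1/2}.
\end{equation}
We have $\F^{(1)}U_{\ell,t}(\xi,y)=\F^{(1)}K^0(2^\ell\xi,t)\,\F^{(1)}f_\ell(\xi,y)$. Plancherel's theorem in $x$ and in $t$ therefore shows that
\[
\int_\R\|U_{\ell,t}\|_2^2\,dt
=\int_{\R^2}|\F^{(1)}f_\ell(\xi,y)|^2\Big(\int_\R|\wh{K^0}(2^\ell\xi,\eta)|^2\,d\eta\Big)\,d\xi\,dy.
\]
On the support of $\F^{(1)}f_\ell$ we have $|2^\ell\xi|\geq2^{j-1}$. By~\eqref{E:decay} with $q=\infty$, the inner integral is then at most a constant times
\[
\|\Omega\|_\infty^2\int_\R\frac{d\eta}{2^{2j}+\eta^2}=\pi2^{-j}\|\Omega\|_\infty^2.
\]
Thus $\int_\R\|U_{\ell,t}\|_2^2\,dt\lesssim2^{-j}\|\Omega\|_\infty^2\|f_\ell\|_2^2$. It remains to insert this in~\eqref{E:CS} and apply~\eqref{E:orthogonality}. \qed

\section{Proof of Proposition~\ref{P:shifted}: shifted square functions}\label{S:shifted}

Let $\wh\psi=\beta$, and put $\psi_n^v(x)=2^n\psi(2^nx-v)$ for $n\in\Z$ and $v\in\R$. We need the standard estimate (see~\cite{M})
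\begin{equation}\label{E:shifted}
\Big\|\Big(\sum_{n\in\Z}|h*\psi_n^v|^2\Big)^{1/2}\Big\|_{L^r(\R)}\lesssim\log(2+|v|)\|h\|_{L^r(\R)},\qquad 1<r<\infty.
\end{equation}
We recall the argument. For $r=2$, Plancherel's theorem gives the bound with constant $1$. For $z\neq0$,
\[
\int_{|x|>2|z|}|\psi_n^v(x-z)-\psi_n^v(x)|\,dx\lesssim\min\Big\{2^n|z|,\ 1,\ \frac{1+|v|}{2^n|z|}\Big\},
\]
by the integrability of $\psi'$, $\psi$ and $(1+|x|)\psi$, respectively. The sum of these bounds over $n$ is $\lesssim\log(2+|v|)$, so the $\ell^2$-valued kernel $(\psi_n^v)_n$ satisfies H\"ormander's condition with this constant. By the vector-valued Calder\'on-Zygmund theorem~\cite{BCP}, the $L^r$ norm of the operator is at most $C_r$ times the sum of its $L^2$ norm and its H\"ormander constant. This proves~\eqref{E:shifted}.

For $s,t\in[-2,2]$, set
\[
F_s(x,y)=\Big(\sum_{\ell\in\Z}|f_\ell(x-2^\ell s,y)|^2\Big)^{1/2},\qquad
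G_t(x,y)=\Big(\sum_{\ell\in\Z}|g_\ell(x,y-2^\ell t)|^2\Big)^{1/2}.
\]
We have $f_\ell(x-2^\ell s,y)=\big(f(\cdot,y)*\psi_{j-\ell}^{v}\big)(x)$ with $v=2^js$, and similarly for $g_\ell$. Applying~\eqref{E:shifted} on each fiber, we get
\begin{equation}\label{E:FG}
\|F_s\|_{p_1}\lesssim j\|f\|_{p_1},\qquad\|G_t\|_{p_2}\lesssim k\|g\|_{p_2}.
\end{equation}
By~\eqref{E:spatial} and the Cauchy-Schwarz inequality in $\ell$,
\begin{equation}\label{E:pointwise}
|T_{j,k}(f,g)|\leq\int_{-2}^2\int_{-2}^2|K^0(s,t)|\,F_s\,G_t\,ds\,dt.
\end{equation}

If $q=1$ and $p\geq1$, the inequalities of Minkowski and H\"older give
\[
\|T_{j,k}(f,g)\|_p\lesssim\|\Omega\|_1\sup_s\|F_s\|_{p_1}\sup_t\|G_t\|_{p_2}.
\]
If $q=\infty$, we use $|K^0|\leq4\|\Omega\|_\infty$, after which the integral in~\eqref{E:pointwise} factors. We apply H\"older's inequality first and Minkowski's inequality second, so that no restriction on $p$ is needed:
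\[
\|T_{j,k}(f,g)\|_p\lesssim\|\Omega\|_\infty\Big\|\int_{-2}^2F_s\,ds\Big\|_{p_1}\Big\|\int_{-2}^2G_t\,dt\Big\|_{p_2}
\lesssim\|\Omega\|_\infty\sup_s\|F_s\|_{p_1}\sup_t\|G_t\|_{p_2}.
\]
In both cases,~\eqref{E:FG} completes the proof. \qed

\section{Proof of Theorem~\ref{T:sharp}: a counterexample}\label{S:example}

The assumptions force $p<1$ and $q<\infty$. Define
\[
\Omega(\theta)=\operatorname{sgn}(\theta_1+\theta_2)\,|\theta_1-\theta_2|^{-1/q}\Big(\log\frac4{|\theta_1-\theta_2|}\Big)^{-1}.
\]
This function is odd, and it belongs to $L^q(\Sp)$ because $q>1$. Choose a smooth $\varphi$ with $1_{[-1/2,1/2]}\leq\varphi\leq1_{[-1,1]}$. For $N>8$, let
\[
f(x,y)=\varphi(x+y)\varphi(y/N),\qquad g(x,y)=\varphi(x+y)\varphi(x/N).
\]
Then $\|f\|_{p_1}\|g\|_{p_2}\approx N^{1/p}$.

Suppose that $0\leq x\leq N/2$ and that $r=x+y$ lies in $[4,N/2]$. Then $|y|\leq N/2$, so
\[
T_\Omega(f,g)(x,y)=\int_{\R^2}\varphi(r-s)\varphi(r-t)K(s,t)\,ds\,dt.
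\]
The integrand is supported where $s,t\geq3$, and hence is nonnegative. On the rectangle $[r-\frac12,r-\frac14]\times[r,r+\frac12]$, both cutoffs equal $1$, $|s-t|\approx1$ and $|(s,t)|\approx r$. Therefore
\[
T_\Omega(f,g)(x,y)\gtrsim\frac{r^{1/q-2}}{\log r}\geq\frac{r^{-1/p}}{\log r}.
\]
Integrating the $p$-th power in $x$ and $r$, we obtain
\[
\frac{\|T_\Omega(f,g)\|_p^p}{\|f\|_{p_1}^p\|g\|_{p_2}^p}\gtrsim\int_4^{N/2}\frac{dr}{r(\log r)^p}.
\]
Since $p<1$, the right-hand side tends to infinity with $N$. \qed

\end{document}
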